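# Special Cohen–Macaulay modules over arbitrary rational surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the indecomposable special Cohen–Macaulay modules of every rational surface singularity. Each is defined by congruences between monomials whose exponents are computed from the dual graph, and is minimally generated by the columns of a matrix $(sI\mid\Phi)$ with $\Phi$ symmetric. For weighted homogeneous singularities, viewed as Veronese subrings of the coordinate ring of a weighted projective line $\mathbb X$, we give $\Phi$ in closed form. Iyama and Wemyss treated the weighted homogeneous case with reduced fundamental cycle, where the modules have rank one and are summands of a tilting bundle on $\mathbb X$. We prove that this tilting property holds in exactly four further families, and that it always holds on the total space of a line bundle over $\mathbb X$.

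## 1. Introduction

### 1.1. Motivation and Overview

By a theorem of Wunram [W2], the non-free indecomposable special CM modules of a rational surface singularity correspond to the exceptional curves of its minimal resolution, and their ranks are the coefficients of the fundamental cycle. Explicit lists are known for cyclic [W1] and dihedral [We] quotient singularities (see also [ST]), and [IW1] locates the modules in the AR quiver for the other quotient singularities.

Iyama and Wemyss [IW2, 1.7] went further by working on a weighted projective line $\mathbb X$. They consider weighted homogeneous singularities whose central curve has self-intersection at most minus the number of arms, and find the special modules among the summands of the canonical tilting bundle. Their hypothesis says exactly that the fundamental cycle is reduced, so every module has rank one. Here we remove this hypothesis, along with the grading and the assumption that the graph is star shaped.

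An example shows what happens in higher rank. Grade $\Bbbk[x_1,x_2,x_3]/(x_1^2-x_2^3+x_3^7)$ by the weights $(21,14,6)$, and take the fifth Veronese subring. This is rational but not a quotient singularity, and its dual graph and fundamental cycle are

$$\begin{matrix}&&-2&&&\\-2&-2&-2&-2&-2&-3\end{matrix}\qquad\qquad\begin{matrix}&&2&&&\\2&3&4&3&2&1\end{matrix}$$

The rank three special module on the long arm is generated by the columns of

$$\begin{pmatrix}x_3^5&0&0&x_1x_2&x_2^2x_3^2&x_1x_3^4\\0&x_3^5&0&x_2^2x_3^2&x_1x_3^4&0\\0&0&x_3^5&x_1x_3^4&0&0\end{pmatrix}.$$

The left block is scalar, and the right block is symmetric and has rank one modulo $x_3^5$. We show that every indecomposable non-free special module has this shape.

Our starting point is the construction of these modules from curvettes by Artin–Verdier [AV] and Wunram [W2], in Van den Bergh's form as duals of first syzygies [VdB]. The related method of degeneracy modules is used in [DR] to find matrix factorizations of rank one modules over hypersurfaces. We also use Okuma's construction of monomials attached to the branches of a graph [O], and cycles of the kind studied by Némethi [N]. The new parts are the explicit generators, their closed form in the graded case, and the tilting results.

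### 1.2. Special CM Modules for Arbitrary Dual Graphs

Let $R$ be a complete local rational surface singularity, with exceptional curves $E_v$, fundamental cycle $\sum r_vE_v$ and special modules $M_v$. Its Cox ring $A$ is graded by the class group, and contains a variable $x_i$ for each end of the dual graph. Over $\mathbb C$, Okuma [O] presents this ring as a complete intersection in these variables.

For each $v$, in §3.1 we use Laufer's algorithm to produce monomials $s,\mu_0,\dots,\mu_{r_v-1}$ in the $x_i$. They lie in one graded piece $A_v$, and their exponents are computed from the dual graph alone.

**Theorem 1.1** (=3.4). *For every $R$ and every $v$, with $r=r_v$, the following hold.*

1. $M_v\cong\{(h_0,\dots,h_{r-1})\in A_v^{\,r}\mid \mu_0h_j\equiv\mu_jh_0 \bmod s\text{ for all }j\}$.
2. *There is a symmetric matrix $\Phi$ over $A_v$ with first row $(\mu_0,\dots,\mu_{r-1})$ and $\mu_0\Phi_{jk}\equiv\mu_j\mu_k \bmod s$. For any such $\Phi$, the columns of $(sI_r\mid\Phi)$ minimally generate the module in (1).*
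3. *This module is the reflexive hull of the span of the first $r+1$ columns.*

Parts (1) and (3) involve only monomials. In general the remaining entries of $\Phi$ are found by a division modulo $s$ (see 3.5), and we do not claim that they are monomials. In the graded case they are monomials or zero, as we now explain.

### 1.3. Veronese Subrings

Choose weights $p_1,\dots,p_n\ge2$ and distinct points $\lambda_i\in\mathbb P^1$, defined by linear forms $\ell_i$. The ring

$$S=\Bbbk[t_0,t_1,x_1,\dots,x_n]/(x_i^{p_i}-\ell_i(t_0,t_1)\mid 1\le i\le n)$$

is graded by $\mathbb L=\langle\vec x_1,\dots,\vec x_n,\vec c\mid p_i\vec x_i=\vec c\,\rangle$, and defines the weighted projective line $\mathbb X$. For $\vec x=\sum a_i\vec x_i+a\vec c$ with $0\le a_i<p_i$, put $R=S^{\vec x}=\bigoplus_jS_{j\vec x}$. Every weighted homogeneous rational surface singularity arises in this way, with $\vec x$ normalised as in 2.2 below. Then $a\ge-1$, and [IW2, 1.7] is the case $a\ge0$. Set

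$$\theta_i=a_i/p_i,\qquad d(j)=ja+\sum_i\lfloor j\theta_i\rfloor,\qquad m=\min\{j>0\mid d(j)\ge0\}.$$

Choose one more point $\lambda_0$, and put $x_0=\ell_0$, $\vec x_0=\vec c$, $p_0=1$ and $a_0=0$. The exceptional curves are labelled by pairs $(i,u)$. The central curve has label $(0,1)$, and the curves on arm $i$ have labels $(i,u)$, where $0<u<p_i$ runs through the Hirzebruch–Jung $i$-series of $p_i/(p_i-a_i)$, recalled in §2.2.

Fix any $i\in[0,n]$ and $1\le u\le p_i$. Write $[k]_p$ for the least non-negative residue of $k$ modulo $p$, and $\langle j\rangle=[ja_i]_{p_i}$. Let $b\ge0$ be least with $p_i\mid u+ba_i$. Choose a point $\xi\in\operatorname{Spec}S\setminus0$ with $x_i(\xi)=0$ and a linear form $y(t_0,t_1)$ with $y(\xi)=1$, and put $y_l=x_l/x_l(\xi)$ for $l\in[1,n]\setminus\{i\}$. Define

$$J=J_{i,u}=\{0\le j<m\mid\langle j\rangle<u\},\qquad \phi_j=x_i^{\langle j\rangle}\,y^{d(b+j)+1}\prod_{l\ne i}y_l^{[(b+j)a_l]_{p_l}},$$

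the latter for all $j\ge0$ with $\langle j\rangle<u$. Finally, let $\Phi$ be the truncated Hankel matrix, indexed by $J$, with

$$\Phi_{jk}=\begin{cases}\phi_{j+k}&\text{if }\langle j\rangle+\langle k\rangle<u,\\0&\text{otherwise.}\end{cases}\tag{1.A}$$

**Theorem 1.2** (=4.4). *For each label $(i,u)$, the special module $M_{i,u}$ of the corresponding curve has rank $|J_{i,u}|$, and is minimally generated by the columns of $(x_i^uI\mid\Phi)$. Together with $R$, these modules additively generate $\operatorname{SCM}R$.*

When $a\ge0$ we have $m=1$ and $J=\{0\}$, which recovers [IW2, 1.7].

### 1.4. Tilting

Let $\mathbb T$ be the total space stack of $\mathcal O_{\mathbb X}(-\vec x)$. The following extends the tilting bundle of [IW2, 3.13], which requires $a\ge0$.

**Theorem 1.3** (=5.1). *There is an explicit tilting bundle on $\mathbb T$ such that $R$ and every $M_{i,u}$ occur as global sections of its summands.*

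On $\mathbb X$ itself the analogous statement can fail. Graded CM $R$-modules correspond to vector bundles on $\mathbb X$, and the precise answer is as follows.

**Theorem 1.4** (=5.3). *The following are equivalent.*

1. *The indecomposable special CM modules can be graded so that they all correspond to summands of one tilting bundle on $\mathbb X$.*
2. *The bundle corresponding to the central curve has no self-extensions.*
3. *Either $a\ge0$, or $a=-1$, $n=3$ and, after reordering, the $\theta_i$ appear in the table below.*

| Type | Condition | $m$ |
|---|---|---|
| $\mathrm D$ | $\theta_1,\theta_2\ge\frac12$ | 2 |
| $\mathrm E_6$ | $\theta_1=\frac12$ and $\frac13\le\theta_2,\theta_3<\frac12$ | 3 |
| $\mathrm E_7$ | $\theta_1=\frac12$, $\theta_2=\frac13$ and $\frac14\le\theta_3<\frac13$ | 4 |
| $\mathrm E_8$ | $(\theta_1,\theta_2,\theta_3)=(\frac12,\frac13,\frac15)$ | 6 |

**Conventions.** The field $\Bbbk$ is algebraically closed of characteristic zero. A maximal CM module $M$ is *special* if $\operatorname{Ext}^1_R(M,R)=0$, and $\operatorname{SCM}R$ is the category of these. A bundle is *rigid* if it has no self-extensions. Standard basis vectors are written $e_j$.

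## 2. Preliminaries

### 2.1. Preliminaries on Rational Surface Singularities

Let $(R,\mathfrak m)$ be a complete local rational surface singularity with residue field $\Bbbk$, and let $Y$ be its minimal resolution. Thus $H^0(\mathcal O_Y)=R$ and $H^1(\mathcal O_Y)=0$. The exceptional curves $E_v\cong\mathbb P^1$ are indexed by a tree $\Delta$. Write $U$ for their complement, and $Z_f=\sum r_vE_v$ for the fundamental cycle.

**Theorem 2.1.** *The following statements hold.*

1. [A, Li] *We have $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z_f)$, and taking degrees gives $\operatorname{Pic}Y\cong\mathbb Z^\Delta$. Write $\mathcal L_v$ for the line bundle with $\mathcal L_v\cdot E_w=\delta_{vw}$.*
2. [La] *Start from any $E_v$, and repeatedly add to the current cycle $Z$ a curve $E_w$ with $Z\cdot E_w>0$. This process ends at $Z_f$, and $Z\cdot E_w=1$ at every step. Restricted to a connected subgraph, it ends at the fundamental cycle of that subgraph.*
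3. [W2, VdB, IW1] *For each $v$ there is an indecomposable bundle $\mathcal M_v$ of rank $r_v$ and determinant $\mathcal L_v$, such that the globally generated bundles $\mathcal M$ with $H^1(\mathcal M^\vee)=0$ are precisely the sums of copies of $\mathcal O_Y$ and the $\mathcal M_v$. The modules $M_v=H^0(Y,\mathcal M_v)=H^0(U,\mathcal M_v)$ are the non-free indecomposable special CM modules.*

### 2.2. Preliminaries on Veronese Subrings

Keep the notation of §1.3. Each $\vec z\in\mathbb L$ has a unique normal form $\sum c_l\vec x_l+c\vec c$ with $0\le c_l<p_l$, and by [GL1]

$$h^0(\mathcal O_{\mathbb X}(\vec z))=\max(c+1,0),\qquad h^1(\mathcal O_{\mathbb X}(\vec z))=\max(-c-1,0).$$

The category $\operatorname{coh}\mathbb X$ is hereditary, and its AR translation is the twist by $\vec\omega=(n-2)\vec c-\sum_{l\geq1}\vec x_l$. The canonical tilting bundle is $\bigoplus_{0\le\vec z\le\vec c}\mathcal O_{\mathbb X}(\vec z)$. Note that the normal form of $j\vec x$ is $\sum[ja_l]_{p_l}\vec x_l+d(j)\vec c$.

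**Setup 2.2.** Whenever $R=S^{\vec x}$, we assume the following.

1. $\delta:=a+\sum\theta_i>0$, and $d(j)\ge-1$ for all $j\ge0$.
2. $(p_i,a_i)=1$ for $1\le i\le n$.
3. $a+n\ge2$.

By [P], the rings satisfying (1) are exactly the positively graded rational surface singularities. Condition (2) can be arranged by changing the weights [IW2, 4.10]. If (3) fails then $n\le2$, so $R$ is regular or a cyclic quotient singularity, and the latter has another grading satisfying (3). Thus no singularity is lost.

We use the following facts.

- The functor $\mathcal F\mapsto\bigoplus_jH^0(\mathcal F(j\vec x))$ is an equivalence $\operatorname{vect}\mathbb X\simeq\operatorname{CM}^{\mathbb Z}R$, whose inverse is given by the exact sheafification functor [IW2, 4.7].
- The projection $q\colon\mathbb T\to\mathbb X$ is affine, with $q_*\mathcal O_{\mathbb T}=\bigoplus_{j\ge0}\mathcal O_{\mathbb X}(j\vec x)$. Hence $H^0(\mathcal O_{\mathbb T})=R$ and $H^1(\mathcal O_{\mathbb T})=0$.
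- The coarse moduli space $T$ of $\mathbb T$ is projective and birational over $\operatorname{Spec}R$. It has one singular point $o_i$ over each $\lambda_i$ with $i\ge1$. Its complete local ring there is spanned by the monomials $x_i^ct^j\in\Bbbk[[x_i,t]]$ with $c\equiv ja_i \bmod p_i$, where $t$ is the fibre coordinate [IW2, 3.2, 3.10].

Let $\varphi\colon Y\to T$ be the minimal resolution. Its graph over $\operatorname{Spec}R$ is star shaped with central self-intersection $-(a+n)$ [P], so $Y$ is also the minimal resolution of $\operatorname{Spec}R$.

If $p_i/(p_i-a_i)=[\alpha_1,\dots,\alpha_N]$, then arm $i$ is a chain $E_1,\dots,E_N$, numbered from the centre, with $E_k^2=-\alpha_k$. The strict transform of the curve $C_i=\{x_i=0\}$ meets $E_N$ transversally. The $i$-series is defined by

$$u_0=p_i,\qquad u_1=p_i-a_i,\qquad u_{k+1}=\alpha_ku_k-u_{k-1}.$$

It decreases strictly to $u_N=1$ and $u_{N+1}=0$. The label of $E_k$ is $(i,u_k)$.

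## 3. Arbitrary Dual Graphs

In this section $R$ is as in §2.1. We first find monomial generators of $L_v:=H^0(Y,\mathcal L_v)$, and then build $M_v$ from them.

### 3.1. Monomials from the Dual Graph

For each leaf of $\Delta$, choose a regular curve in $Y$ which meets the exceptional locus once, transversally, at a point lying only on that leaf. If $\Delta$ is a single vertex, choose two disjoint such curves. Call these the *end curves* $C_i$. Adjoining them to $\Delta$ gives a tree $\widehat\Delta$, in which every vertex of $\Delta$ has at least two neighbours.

Let $\varepsilon_w$ and $x_i$ be sections defining $E_w$ and $C_i$, and put

$$A=\Big(\bigoplus_{\mathbf d\in\mathbb Z^\Delta}H^0\big(Y,\textstyle\bigotimes_w\mathcal L_w^{d_w}\big)\Big)\Big/(\varepsilon_w-1\mid w\in\Delta).$$

The degrees of the $\varepsilon_w$ are linearly independent. So $A$ is graded by the class group of $R$, and its piece in the class of a line bundle $\mathcal L$ is $H^0(U,\mathcal L)$. Put $A_v=H^0(U,\mathcal L_v)\supseteq L_v$.

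Suppose that $P=X+\sum n_iC_i$ is effective, with $X$ exceptional and $P\cdot E_w=\delta_{vw}$ for all $w$. Then $P$ is the divisor of an element of $L_v$ whose image in $A$ is the monomial $x^P:=\prod x_i^{n_i}$.

For $v\in\Delta$ and a neighbour $v'\in\widehat\Delta$, the *branch* of $v'$ is the component of $\widehat\Delta\setminus\{v\}$ containing $v'$. Following [O, 3.5], define a divisor $P(v,v')$ by induction on the size of the branch. If $v'$ is an end curve, take that curve. Otherwise let $Z'$ be the fundamental cycle of the exceptional curves $E_w$ in the branch. For each such $w$ choose a neighbour $w^+$ further from $v$, and put

$$P(v,v')=Z'+\sum_w(-Z'\cdot E_w)\,P(w,w^+).$$

**Lemma 3.1.** *The divisor $P(v,v')$ is effective and supported on the branch of $v'$, and $P(v,v')\cdot E_w=\delta_{vw}$ for all $w\in\Delta$.*

*Proof.* This is clear for an end curve. Otherwise, by induction the sum is effective and supported on the branch. It cancels the intersections of $Z'$ with the exceptional curves of the branch, and changes no other intersection number. The only other exceptional curve meeting $Z'$ is $E_v$. Since the process in 2.1(2) can reach $Z'$ and then add $E_v$, we have $Z'\cdot E_v=1$. ∎

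Now fix $v$, and put $r=r_v$. Run the process in 2.1(2) from $E_v$, adding $E_v$ only when no other curve is available. For $1\le j<r$, let $X_j$ be the current cycle just before the coefficient of $E_v$ rises from $j$ to $j+1$. Then $X_j\cdot E_v=1$, and $X_j\cdot E_w\le0$ for $w\ne v$. So by 3.1

$$P_j=X_j+\sum_{w\ne v}(-X_j\cdot E_w)\,P(w,w^+)$$

is effective, satisfies $P_j\cdot E_w=\delta_{vw}$, and contains $E_v$ with coefficient $j$. Choose distinct neighbours $v',v''$ of $v$, and define

$$s=x^{P(v,v')},\qquad\mu_0=x^{P(v,v'')},\qquad\mu_j=x^{P_j}\quad(1\le j<r).\tag{3.A}$$

**Lemma 3.2.** *The sections $s$ and $\mu_0$ have no common zero, and $s,\mu_0,\dots,\mu_{r-1}$ minimally generate $L_v$.*

*Proof.* The first claim holds because distinct branches are disjoint. The resulting map $(s:\mu_0)\colon Y\to\mathbb P^1$ has degree one on $E_v$ and contracts every other $E_w$. So for general $\lambda\in\Bbbk$, the divisor $C$ of $s'=s-\lambda\mu_0$ meets the exceptional locus once, transversally, at a general point of $E_v$. Thus $C=\operatorname{Spec}\Bbbk[[t]]$, and $H^1(\mathcal O_Y)=0$ gives

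$$L_v/s'R\cong H^0(\mathcal L_v|_C)\cong\Bbbk[[t]].$$

The image of $\mu_j$ has order $j$, and $\mathfrak m\Bbbk[[t]]=(t^r)$ by 2.1(1). Hence the $\mu_j$ minimally generate $L_v/s'R$.

If $cs'+\sum c_j\mu_j\in\mathfrak mL_v$ for scalars $c,c_j$, it follows that all $c_j=0$. Then $c=0$ too, since $s'$ does not vanish identically on $E_v$. ∎

### 3.2. The Special CM Modules

The next result allows any suitable generators of $L_v$, since §4 uses different ones.

**Proposition 3.3.** *Let $s,\mu_0,\dots,\mu_{r-1}$ be any minimal generating set of $L_v$ such that $s$ and $\mu_0$ have no common zero. Then $r=r_v$, and 1.1(1)–(3) hold for these elements. The module $M$ in 1.1(1) lies in $L_v^{\,r}$, and $h\mapsto h_0$ gives an exact sequence*

$$0\to\bigoplus_{j\ne0}R\,se_j\to M\to L_v\to0.\tag{3.B}$$

*Proof.* By 3.2, $r=r_v$. Write $\mathcal L=\mathcal L_v$, $D=\operatorname{div}s$ and $\mu=(\mu_0,\dots,\mu_{r-1})$.

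(1) As in [VdB], let $\mathcal N$ be the kernel of the surjection $(s,\mu)\colon\mathcal O_Y^{r+1}\to\mathcal L$. This map is onto on global sections, so $H^1(\mathcal N)=0$. The bundle

$$\mathcal M=\mathcal N^\vee=\operatorname{Coker}(\mathcal L^{-1}\to\mathcal O_Y^{r+1})$$

is globally generated, of rank $r_v$ and determinant $\mathcal L$. Hence $\mathcal M\cong\mathcal M_v$ by 2.1(3).

The map $\mathcal O_Y^{r+1}\to\mathcal L^{\oplus r}$ sending $(g,g_0,\dots,g_{r-1})$ to $(sg_j-\mu_jg)_j$ kills $\mathcal L^{-1}$ and has generic rank $r$. It therefore identifies $\mathcal M$ with the subsheaf generated by the $se_j$ and $\mu$. Since $\mu_0$ generates $\mathcal L$ along $D$, this subsheaf consists of those $h$ for which every $\mu_0h_j-\mu_jh_0$ vanishes on $D$. Taking sections over $U$ proves (1), and taking sections over $Y$ shows that $M\subseteq L_v^{\,r}$.

(2) Each $\mu_j\mu_k/\mu_0$ is a section of $\mathcal L|_D$. It lifts to $L_v$ because $H^1(\mathcal O_Y)=0$, so $\Phi$ exists.

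For any such $\Phi$, the columns of $(sI\mid\Phi)$ lie in $M$, and their first entries generate $L_v$. If $h\in M$ has $h_0=0$, then $s$ divides $\mu_0h_j$. Thus $h_j/s$ is regular on $U$, and so lies in $R$. This proves (3.B), and shows that the columns generate $M$.

For minimality, suppose that $sf+\Phi g=0$ with $f,g\in R^r$. The first row reads $sf_0+\sum\mu_kg_k=0$, so every $g_k$ lies in $\mathfrak m$. Then $sf_j\in\mathfrak mL_v$, and so every $f_j$ lies in $\mathfrak m$.

(3) The first $r+1$ columns generate $\mathcal M$ over $U$, and $M$ is reflexive. ∎

Combining 3.2 and 3.3 gives the main result of this section.

**Theorem 3.4.** *For every complete local rational surface singularity and every exceptional curve $E_v$, statements 1.1(1)–(3) hold for the monomials (3.A).*

**Remark 3.5.** To compute $\Phi$, one can replace $s$ by the section $s'$ in the proof of 3.2, so that the division takes place in $\Bbbk[[t]]$. Choose $\psi_j\in L_v$ restricting to $t^j\mu_0$ on $C$, with $\psi_0=\mu_0$. Then 3.3 applies to $s',\psi_0,\dots,\psi_{r-1}$, with $\Phi=(\psi_{j+k})$. So $\Phi$ can always be taken to be a Hankel matrix.

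**Example 3.6.** Let a $(-2)$-curve $E_v$ meet a $(-3)$-curve $E_w$. Attach $(-2)$-curves $E_1,E_2$ to $E_v$, and $(-2)$-curves $E_3,E_4$ to $E_w$. This graph is rational and not star shaped, and $r_v=r_w=2$.

For $v$, the cycle $X_1$ is the sum of all six curves. For $w$, it is this sum plus $E_v$. In both cases $s$ divides $\mu_1^2$, and $M_v$ and $M_w$ are generated by the columns of

$$\begin{pmatrix}x_1^2&0&x_2^2&x_1x_2x_3x_4\\0&x_1^2&x_1x_2x_3x_4&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}x_3^2&0&x_4^2&x_1^2x_3x_4\\0&x_3^2&x_1^2x_3x_4&0\end{pmatrix}.$$

## 4. Veronese Subrings

We now assume 2.2, and determine $\Phi$ exactly. Fix $i\in[0,n]$ and $1\le u\le p_i$, keep the notation of §1.3, and put $s=x_i^u$.

### 4.1. The Thickened Fibre

In this subsection $(i,u)$ need not be a label. The linear form $y_l^{p_l}-y$ vanishes at $\lambda_i$, so it is a multiple of $x_i^{p_i}$. Hence

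$$\bar S:=S/(s)\cong\Bbbk[x_i,y,y_l]/(x_i^u,\ y_l^{p_l}-y\mid l\ne i).$$

This ring is free over $\Bbbk[y]$ on the monomials $x_i^{c_i}\prod y_l^{c_l}$ with $c_i<u$ and $c_l<p_l$, which gives the following.

**Lemma 4.1.** *Let $\vec z=\sum c_l\vec x_l+c\vec c$ be in normal form, and put $c_0=0$. Then $\bar S[y^{-1}]_{\vec z}$ is zero if $c_i\ge u$, and otherwise has basis $x_i^{c_i}y^c\prod_{l\ne i}y_l^{c_l}$. This element lies in the subring $\bar S$ if and only if $c\ge0$.*

Consider the $R$-algebra $B=\bigoplus_{j\ge0}\bar S[y^{-1}]_{j\vec x}$. Write $\tau_j$ for its basis element in degree $j$, which exists when $\langle j\rangle<u$. Then $\tau_j$ comes from $R$ if and only if $d(j)\ge0$, and

$$\tau_j\tau_k=\begin{cases}\tau_{j+k}&\text{if }\langle j\rangle+\langle k\rangle<u,\\0&\text{otherwise.}\end{cases}\tag{4.A}$$

If $\langle j\rangle<u$, then $\langle b+j\rangle=\langle j\rangle+p_i-u$. It follows that $\phi_j$ is the basis element of degree $u\vec x_i+(b+j)\vec x$, and its exponent of $y$ is non-negative by 2.2(1). Moreover $\phi_0$ is a unit in $\bar S[y^{-1}]$, and

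$$\phi_j=\phi_0\tau_j\quad\text{in }\bar S[y^{-1}].\tag{4.B}$$

**Lemma 4.2.** *The elements $\tau_j$ with $j\in J$ minimally generate $B$ as an $R$-module.*

*Proof.* Let $\mathfrak m=R_{>0}$. Since $R_j=0$ for $0<j<m$, the submodule $\mathfrak mB$ vanishes in degrees below $m$. So it suffices to show that $\tau_j\in\mathfrak mB$ whenever $j\ge m$ and $\langle j\rangle<u$.

If $\langle m\rangle\le\langle j\rangle$, then $\langle m\rangle+\langle j-m\rangle=\langle j\rangle$. Thus $\tau_j=\tau_m\tau_{j-m}$, and $\tau_m$ comes from $\mathfrak m$.

Otherwise $\langle m\rangle+\langle j-m\rangle\ge p_i$, and so

$$d(j)\ge d(m)+d(j-m)+1\ge0$$

by 2.2(1). In this case $\tau_j$ itself comes from $\mathfrak m$. ∎

### 4.2. The Closed Formula

**Lemma 4.3.** *Suppose that $(i,u)$ labels the curve $E_v$. Then $L_v=\bigoplus_{j\ge0}S_{u\vec x_i+j\vec x}$, the sections $s$ and $\phi_0$ of $\mathcal L_v$ have no common zero, and $L_v/sR=\phi_0B$.*

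*Proof.* If $i=0$, then $\mathcal L_v$ is pulled back from $\mathcal O_{\mathbb P^1}(1)$. The sections $s=x_0$ and $\phi_0=y$ form a basis of the linear forms, so the first two claims hold. In this case $b=0$.

Now let $E_v=E_l$ lie on arm $i\ge1$, so that $u=u_l$. Put $z_l=0$, $z_{l+1}=1$ and $z_{k+1}=\alpha_kz_k-z_{k-1}$ for $l<k\le N$. The quantity $u_kz_{k+1}-u_{k+1}z_k$ is independent of $k$, and comparing $k=l$ with $k=N$ gives $z_{N+1}=u$. The effective divisor

$$P=\sum_{k=l+1}^Nz_kE_k+uC_i$$

therefore satisfies $P\cdot E_w=\delta_{vw}$, so we may take $\mathcal L_v=\mathcal O_Y(P)$.

Apply 2.1(3) and 3.2 to the completion of $T$ at $o_i$, whose fundamental cycle is reduced. They show that $\varphi_*\mathcal L_v$ is reflexive and generated by two elements at $o_i$, and that $\varphi^*\varphi_*\mathcal L_v\to\mathcal L_v$ is onto. Hence $\varphi_*\mathcal L_v=\mathcal O_T(uC_i)$. This is the pushforward of $q^*\mathcal O_{\mathbb X}(u\vec x_i)$ to $T$, which gives the formula for $L_v$.

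The completed stalk of this sheaf at $o_i$ is spanned by the monomials $x_i^ct^j$ with $c\equiv u+ja_i \bmod p_i$. Since $0<u,b<p_i$, both $x_i^u$ and $t^b$ are among its minimal monomial generators. So these two elements generate it, and in particular

$$[u+ja_i]_{p_i}\ge u\quad\text{for }0\le j<b.\tag{4.C}$$

Along $C_i$ the section $\phi_0$ is a unit multiple of $t^b$, and away from $C_i$ the section $s$ is a generator. Thus $s$ and $\phi_0$ generate $\varphi_*\mathcal L_v$, and hence $\mathcal L_v$.

Finally, for any $i$ we have $L_v/sR=\bigoplus_{j\ge0}\bar S_{u\vec x_i+j\vec x}$. By 4.1 and (4.C), the terms with $j<b$ vanish. By 4.1 and (4.B), the remaining terms form $\phi_0B$. ∎

For a label $(i,u)$, let $M_{i,u}\subseteq S^J$ be the $R$-module spanned by the columns of $(sI\mid\Phi)$, with $\Phi$ as in (1.A).

**Theorem 4.4.** *The columns minimally generate $M_{i,u}$, and its completion is the special module of the curve labelled $(i,u)$. The coefficient of this curve in $Z_f$ is $|J_{i,u}|$. Moreover*

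$$\operatorname{SCM}R=\operatorname{add}\Big(R\oplus\bigoplus_{\text{labels }(i,u)}M_{i,u}\Big).$$

*Proof.* By 4.2 and 4.3, the $\phi_j$ with $j\in J$ minimally generate $L_v/sR$. Also $s\notin\mathfrak mL_v$, since it lies in the lowest degree. So $s$ and these $\phi_j$ minimally generate $L_v$. By (4.A) and (4.B),

$$\phi_0\Phi_{jk}\equiv\phi_j\phi_k\bmod s.$$

Cohomology commutes with completion of $R$, so 3.3 applies and gives the first two sentences. Since $R$ has only one singular point, the last statement can be checked after completing there [IW2, 2.6]. ∎

Grade $M_{i,u}$ so that $se_j$ has degree $-j$. The $k$th column of $\Phi$ then has degree $b+k$. For $0\ne j\in J$, the coefficient of $\vec c$ in the normal form of $j\vec x-u\vec x_i$ is $-2$. Hence $\operatorname{Ext}^1(\mathcal O_{\mathbb X}(u\vec x_i),\mathcal O_{\mathbb X}(j\vec x))$ is one-dimensional.

**Corollary 4.5.** *The module $M_{i,u}$ corresponds to the bundle $\mathcal E_{i,u}$ on $\mathbb X$ given by the extension*

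$$0\to\bigoplus_{0\ne j\in J_{i,u}}\mathcal O_{\mathbb X}(j\vec x)\to\mathcal E_{i,u}\to\mathcal O_{\mathbb X}(u\vec x_i)\to0\tag{4.D}$$

*whose class has every component non-zero. This determines $\mathcal E_{i,u}$ up to isomorphism.*

*Proof.* Sheafify (3.B). A zero component would split off a summand, whereas $M_{i,u}$ is indecomposable. Any two classes with non-zero components differ by rescaling the summands on the left. ∎

**Example 4.6.** Let $n\ge3$, let all $p_i=2$, and take $\vec x=\sum_{i\geq1}\vec x_i-\vec c$. Then $m=2$, and the central special module is generated by the columns of

$$\begin{pmatrix}x_0&0&y&y_1\cdots y_n\\0&x_0&y_1\cdots y_n&y^{n-1}\end{pmatrix}.$$

For $n=3$ this is the rank two module of the $\mathrm D_4$ singularity. For $n\ge4$ the corresponding bundle is not rigid, by 5.2 below.

## 5. Tilting

Throughout this section we continue to assume 2.2.

### 5.1. Tilting on $\mathbb T$

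For any $(i,u)$, put $\mathcal L=q^*\mathcal O_{\mathbb X}(u\vec x_i)$, and let $D\subset\mathbb T$ be the divisor of $s=x_i^u$. Then $H^0(\mathcal O_D)=B$. Define

$$\mathcal M_{i,u}=\{h\in\mathcal L^{\oplus J}\mid h_j|_D=\tau_jh_0|_D\text{ for all }j\in J\}.$$

This is the bundle dual to the kernel of the surjection $(\tau_j)\colon\mathcal O_{\mathbb T}^{\oplus J}\to\mathcal O_D$.

**Theorem 5.1.** *The bundle*

$$\mathcal O_{\mathbb T}\oplus\mathcal M_{0,1}\oplus\bigoplus_{i=1}^n\bigoplus_{u=1}^{p_i-1}\mathcal M_{i,u}$$

*is tilting, and $H^0(\mathcal M_{i,u})=M_{i,u}$ for every label $(i,u)$.*

*Proof.* The map $h\mapsto h_0$ gives exact sequences

$$0\to\mathcal O_{\mathbb T}^{\oplus J}\to\mathcal M_{i,u}\to\mathcal L|_D\to0,\qquad 0\to\mathcal O_{\mathbb T}^{\oplus J\setminus0}\to\mathcal M_{i,u}\to\mathcal L\to0.$$

By 4.2 and $H^1(\mathcal O_{\mathbb T})=0$, we have $H^1(\mathcal M_{i,u}^\vee)=0$. So $\operatorname{Ext}^1(\mathcal G,\mathcal O_{\mathbb T})=0$ for every summand $\mathcal G$. Also $\operatorname{Ext}^1(\mathcal G,\mathcal L|_D)=0$, since $q_*(\mathcal G^\vee\otimes\mathcal L|_D)$ is supported at one point of $\mathbb X$. The first sequence now gives $\operatorname{Ext}^1(\mathcal G,\mathcal M_{i,u})=0$. Higher Ext groups vanish because $q$ is affine and $\mathbb X$ is a curve.

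By the second sequence, the thick subcategory generated by our bundle contains the pullback of the canonical tilting bundle. That pullback generates $\mathrm D(\operatorname{Qcoh}\mathbb T)$ by adjunction, since $q$ is affine.

Finally, by (4.B), the sections of $\mathcal M_{i,u}$ are those $h\in L_v^J$ with $\phi_0h_j\equiv\phi_jh_0 \bmod s$. By 3.3 these form $M_{i,u}$. ∎

### 5.2. Tilting on $\mathbb X$

Write $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ for the Euler form, and $n_k=\#\{i\in[1,n]\mid p_i\nmid k\}$.

**Lemma 5.2.** *We have*

$$\chi(\mathcal E_{0,1},\mathcal E_{0,1})=m-\sum_{k=1}^{m-1}(m-k)(n_k-2).$$

*If $a=-1$ and $\mathcal E_{0,1}$ is rigid, then $n=3$ and the $\theta_i$ appear in the table in 1.4.*

*Proof.* By (4.D), the class of $\mathcal E_{0,1}$ is $\sum_{j=0}^{m-1}[\mathcal O(j\vec x)]+[\mathcal S]$, where $\mathcal S$ is the simple sheaf at $\lambda_0$. The terms involving $\mathcal S$ cancel, since $\chi(\mathcal S,\mathcal S)=0$ and $\chi(\mathcal O(\vec z),\mathcal S)=1=-\chi(\mathcal S,\mathcal O(\vec z))$. The formula then follows from

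$$\chi(\mathcal O,\mathcal O(k\vec x))+\chi(\mathcal O,\mathcal O(-k\vec x))=d(k)+d(-k)+2=2-n_k.$$

Suppose that $a=-1$, so $m\ge2$ and $n_1=n\ge3$. For $0<k<m$ we have $d(k)=-1$. The fractional parts of the $k\theta_i$ therefore sum to $k\delta+1>1$, and so $n_k\ge2$. Thus $\chi(\mathcal E_{0,1},\mathcal E_{0,1})\le1$. Rigidity forces equality, which means that $n=3$ and

$$\text{every }k\text{ with }2\le k<m\text{ is divisible by some }p_i.\tag{5.A}$$

Order the arms so that $\theta_1\ge\theta_2\ge\theta_3$, and recall that $d(j)=-j+\sum\lfloor j\theta_i\rfloor\ge-1$.

- We have $m=2$ exactly when $\theta_2\ge\frac12$. This is type $\mathrm D$.
- If $m>2$, then $\theta_2<\frac12$, and (5.A) with $k=2$ gives $\theta_1=\frac12$. Now $m=3$ exactly when $\theta_3\ge\frac13$. This is type $\mathrm E_6$.
- If $m>3$, then $\theta_3<\frac13$, and (5.A) with $k=3$ gives $\theta_2=\frac13$. Now $m=4$ exactly when $\theta_3\ge\frac14$. This is type $\mathrm E_7$.
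- If $m>4$, then $\theta_3<\frac14$, and $d(5)\ge-1$ gives $\theta_3\ge\frac15$. Hence $d(5)=-1$ and $m=6$. Now (5.A) with $k=5$ gives $\theta_3=\frac15$. This is type $\mathrm E_8$. ∎

For the converse we compare with a Kleinian singularity, using two known results.

The first is reduction of weights, obtained by iterating [GL2, 9.5]. Let $\mathbb X'$ have the same points as $\mathbb X$ and weights $p_i'\le p_i$. Let $\sigma_i\colon\mathbb Z\to\mathbb Z$ be strictly increasing, with $\sigma_i(k+p_i')=\sigma_i(k)+p_i$. Then there is an exact fully faithful functor $\iota\colon\operatorname{coh}\mathbb X'\to\operatorname{coh}\mathbb X$ which induces isomorphisms on $\operatorname{Ext}^1$ and satisfies

$$\iota\,\mathcal O\Big(\sum k_i\vec x_i'+k\vec c\,'\Big)=\mathcal O\Big(\sum\sigma_i(k_i)\vec x_i+k\vec c\Big).$$

In terms of parabolic bundles, $\iota$ repeats steps of the flags.

The second concerns a Dynkin triple $(p_1',p_2',p_3')$. In that case $\operatorname{vect}\mathbb X'$ is a single standard AR component $\mathbb ZQ$, with $Q$ an extended Dynkin tree. Each slice is a tilting bundle whose endomorphism ring is the path algebra of the slice [KLM, H]. Take the slice with unique source $\mathcal O$. From each $\vec\omega'$-orbit it contains the bundle $\mathcal F$ characterised by

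$$H^0(\mathcal F)\ne0,\qquad H^0(\mathcal F(k\vec\omega'))=0\quad\text{for all }k>0.\tag{5.B}$$

**Theorem 5.3.** *Conditions 1.4(1)–(3) are equivalent. When they hold, $\mathcal O_{\mathbb X}$ and the bundles*

$$\mathcal F_{i,u}=\mathcal E_{i,u}(-j^*\vec x),\qquad j^*=\max J_{i,u},$$

*for all labels $(i,u)$, are summands of one tilting bundle on $\mathbb X$.*

*Proof.* (1)⇒(2) The grading of an indecomposable CM module is unique up to shift [Y, §15], and twisting preserves rigidity.

(2)⇒(3) This is 5.2.

(3)⇒(1) If $a\ge0$, then $\mathcal F_{i,u}=\mathcal O(u\vec x_i)$ is a summand of the canonical tilting bundle. So assume that $a=-1$.

(a) Put $p_i'=\lceil p_i/a_i\rceil$. According to the type, this gives $(2,2,p_3')$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The element $\vec x'=\sum\vec x_i'-\vec c\,'=-\vec\omega'$ satisfies 2.2, and by the table it has the same value of $m$. Its labels are $(0,1)$ and all $(i,u')$ with $0<u'<p_i'$.

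The lowest non-zero degree of $M'_{i,u'}$ is $-j^*$, so each $\mathcal F'_{i,u'}$ satisfies (5.B). Hence the sum of $\mathcal O$ and all the $\mathcal F'_{i,u'}$ is rigid.

(b) Define $\sigma_i$ by $\sigma_i(-k)=-ka_i$ for $0\le k<p_i'$, extended periodically. It is strictly increasing since $(p_i'-1)a_i<p_i$. By the table, for each $i$ either $a_i=1$, in which case $\sigma_i$ is the identity, or $p_i'\ge m$. Therefore

$$\iota\,\mathcal O(-j\vec x')=\mathcal O(-j\vec x)\quad\text{for }0\le j<m.$$

Let $0<u'<p_i'$, and put $u=\sigma_i(u')=p_i-(p_i'-u')a_i$. We claim that $J_{i,u}=J'_{i,u'}$, and that $\sigma_i(u'-j)=u-ja_i$ for $j$ in this set. This is clear if $a_i=1$. If $p_i'\ge m$, then $\langle j\rangle=ja_i$ for $j<m$, and

$$ja_i<u\iff(j+p_i'-u')a_i<p_i\iff j<u'.$$

For such $j$, the formula for $\sigma_i(u'-j)$ holds by definition. This proves the claim.

The $i$-series of $p_i/(p_i-a_i)$ begins $p_i,\ p_i-a_i,\ p_i-2a_i,\dots,\sigma_i(1)$, so $(i,u)$ is a label. By the claim, $\iota$ takes the line bundles in the extension defining $\mathcal F'_{i,u'}$ to those defining $\mathcal F_{i,u}$. It preserves non-zero extension classes, so $\iota\mathcal F'_{i,u'}\cong\mathcal F_{i,u}$ by 4.5. In the same way $\iota\mathcal F'_{0,1}\cong\mathcal F_{0,1}$. By (a), the sum $\mathcal G$ of $\mathcal O$ and all these bundles is rigid.

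(c) Any remaining label $(i,u)$ has $u<\sigma_i(1)$. Then $a_i\ne1$, so $J_{i,\sigma_i(1)}=\{0\}$ by (b), and

$$\mathcal O\subset\mathcal F_{i,u}=\mathcal O(u\vec x_i)\subset\mathcal O(\sigma_i(1)\vec x_i)=\mathcal F_{i,\sigma_i(1)}.$$

Thus every bundle $\mathcal F$ in the statement satisfies $\mathcal F^-\subseteq\mathcal F\subseteq\mathcal F^+$ for some $\mathcal F^\pm\in\operatorname{add}\mathcal G$ of the same rank. For any two of them there are surjections

$$0=\operatorname{Ext}^1(\mathcal F_1^+,\mathcal F_2^-)\twoheadrightarrow\operatorname{Ext}^1(\mathcal F_1,\mathcal F_2^-)\twoheadrightarrow\operatorname{Ext}^1(\mathcal F_1,\mathcal F_2).$$

The first is onto because $\operatorname{coh}\mathbb X$ is hereditary, and the second because $\mathcal F_2/\mathcal F_2^-$ is torsion. Hence the sum $\mathcal V$ of all the bundles in the statement is rigid.

(d) We finish with Bongartz's argument. Choose a twist $\mathcal H$ of the canonical tilting bundle with $\operatorname{Ext}^1(\mathcal H,\mathcal V)=0$, and form the universal extension

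$$0\to\mathcal H\to\mathcal H'\to\mathcal V^{\oplus k}\to0.$$

Then $\operatorname{Ext}^1(\mathcal V,\mathcal H')=0$ by universality and rigidity of $\mathcal V$. The groups $\operatorname{Ext}^1(\mathcal H,\mathcal H')$, $\operatorname{Ext}^1(\mathcal H',\mathcal V)$ and $\operatorname{Ext}^1(\mathcal H',\mathcal H')$ vanish in turn by the long exact sequences. Since $\mathcal V\oplus\mathcal H'$ generates $\mathcal H$, it is a tilting bundle. ∎
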